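# Simple permutations beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number $s_n$ of simple permutations has a known divergent asymptotic expansion. We determine the smallest error that its truncations attain: the relative error is $2^{-n}$ up to a power of $n$. We then pass this barrier. For every $q\ge2$ we give an explicit finite formula for $s_n$ with relative error at most $q^{-n}n^{O(1)}$, together with an asymptotic formula for the error. We also prove that $s_n$ satisfies no polynomial recurrence, linear or not, even along an infinite set of indices, and that its exponential generating function is differentially transcendental.

## 1. Known and new results

A permutation is *simple* if the only intervals it maps onto intervals are the singletons and the whole set. It is *indecomposable* if it maps no proper nonempty initial interval onto itself. Let $s_n$ and $i_n$ count these permutations of length $n$. Put $F(t)=\sum_{n\ge1}n!\,t^n$, and let $C$ be its compositional inverse. We write $\mathrm i=\sqrt{-1}$.

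### Previous results

Albert, Atkinson and Klazar [1] proved that
$$
S(t):=\sum_{n\ge4}s_nt^n=t-\frac{2t^2}{1+t}-C(t),\qquad I(t):=\sum_{n\ge1}i_nt^n=\frac{F(t)}{1+F(t)}. \tag{1}
$$
They showed that neither $(s_n)$ nor $(i_n)$ satisfies a linear recurrence with polynomial coefficients, and that
$$
s_n=\frac{n!}{e^2}\Big(1-\frac4n+\frac2{n(n-1)}+O(n^{-3})\Big).
$$
Building on Bender [3], Borinsky [5] obtained the full expansion. For each **fixed** $K$,
$$
s_n=e^{-2}\sum_{k=0}^{K}c_{1,k}\,(n-k)!+O_K\big((n-K-1)!\big), \tag{2}
$$
with the rational numbers $c_{1,k}$ defined below. To my knowledge, (2) is the best previous asymptotic result on $s_n$, and nonlinear recurrences had not been excluded.

### New results

Put
$$
w(t)=\frac1{C(t)}-\frac1t=2+2t+4t^2+16t^3+\cdots .
$$
Define rational functions $R_j(t,v)$ and rational numbers $c_{j,k}$ by
$$
R_1=\frac1{v-1},\qquad R_{j+1}=\frac{(1+tv)^2}{(j+1)(v-1)}\,\big(jR_j-\partial_vR_j\big),
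$$
$$
B_j(t)=\sum_{k\ge0}c_{j,k}t^k=e^{-j(w(t)-2)}R_j(t,w(t)).
$$
Thus $B_1=1-4t+2t^2-\frac{40}3t^3-\cdots$ is Borinsky's series, and $B_2=1-5t-\frac{32}3t^3-\cdots$. We will see that $c_{j,0}=j^{j-1}/j!$.

For $N\ge3$ define
$$
T_N(n)=\sum_{j\ge1}e^{-2j}\sum_{\substack{k\ge0,\ \ m_1,\dots,m_j>N\\ k+m_1+\dots+m_j=n+2j-2}}c_{j,k}\;m_1!\cdots m_j!\,.
$$
This sum is finite, since only $j\le (n-2)/(N-1)$ can occur. Its $j=1$ part is a truncation of (2).

**Theorem 1.**

(a) There is an absolute constant $A$ such that $|s_n-T_N(n)|\le (AN)^n$ for all $n\ge4$ and $N\ge3$.

(b) Fix $q\ge2$, and write $n+2q-2=qN+r$ with $0\le r<q$. Then only $j<q$ occurs in $T_N(n)$, and as $n\to\infty$,
$$
s_n=T_N(n)+(-1)^{q-1}e^{-2q}\big(c_{q,r}+O(1/n)\big)\,N!^{\,q}.
$$
Here $N!^{\,q}\asymp n!\,q^{-n}\,n^{5(q-1)/2-r}$.

By (a), any choice $N=o(n)$ makes the relative error smaller than every exponential. The case $q=2$ of (b) determines the limit of what (2) can achieve.

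**Corollary 2.** Let $\kappa_n=1$ for even $n$ and $\kappa_n=5$ for odd $n$. Then
$$
\min_{0\le K\le n}\Big|s_n-e^{-2}\sum_{k=0}^Kc_{1,k}(n-k)!\Big|\sim\kappa_n\,e^{-4}\,\big(\lfloor n/2\rfloor+1\big)!^{\,2}.
$$

So each case $q\ge3$ of Theorem 1 is exponentially more accurate than every truncation of (2). For $n=20$, the relative error reported in [1] is about $4\cdot10^{-3}$. It is about $5\cdot10^{-6}$ for $q=2$ and $5\cdot10^{-7}$ for $q=3$.

The same numbers $c_{j,k}$ describe each exponential scale separately.

**Theorem 3.** Each series $b_j(\zeta)=\sum_kc_{j,k}\zeta^{k+2}/(k+2)!$ extends holomorphically to $\mathbb C\setminus[1,\infty)$. For every integer $J\ge1$ and every $0<R<J+1$,
$$
s_n=\sum_{j=1}^J(-2\pi\mathrm i)^{j-1}e^{-2j}\,(n+3j)!\int_0^{J+1-\mathrm i}\frac{b_j(\zeta)\,d\zeta}{(j+\zeta)^{n+3j+1}}+O(n!\,R^{-n}),
$$
where the integrals are along line segments. The $j$th summand has the asymptotic expansion
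$$
(-2\pi\mathrm i)^{j-1}e^{-2j}\sum_{k\ge0}c_{j,k}\,\frac{(n+3j-3-k)!}{j^{\,n+3j-2-k}}.
$$

The presence of all the scales $j^{-n}$ strengthens the non-P-recursiveness theorem of [1] in two ways.

**Theorem 4.**

(a) For every $r\ge0$ and every nonzero complex polynomial $P$ in $2r+4$ variables, there are $\gamma\ne0$ and integers $\alpha$, $m\ge1$, $d\ge0$ such that
$$
P(n,\,n!,\,s_n,\dots,s_{n+r},\,i_n,\dots,i_{n+r})\sim\gamma\,n^\alpha m^{-n}\,n!^{\,d}.
$$
In particular, the left side vanishes for only finitely many $n$.

(b) Neither $\sum s_nx^n/n!$ nor $\sum i_nx^n/n!$ satisfies a nontrivial algebraic differential equation over $\mathbb C(x)$.

The ordinary generating functions $S$ and $I$ do satisfy such equations [1]. So (b) confirms, for these two sequences, the Pak–Yeliussizov conjecture that both generating functions can be differentially algebraic only for P-recursive sequences [6, 11].

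**Sources of the ideas.** Re-expanding an optimally truncated series is the idea of Berry and Howls's hyperasymptotics [4]. The general shape of Theorem 3 is what resurgence theory predicts for a nonlinear differential equation of rank one [2, 7, 8]. Lemma 5 is an explicit analytic conjugacy of the kind studied by Martinet and Ramis [9]. The use of large primes in Section 5 adapts Ostrowski's argument for Dirichlet series [10]. The proofs use only (1), (2) and textbook analysis.

## 2. Removing the compositional inverse

Put
$$
a_k=(k+2)!,\qquad Y(t)=\sum_{k\ge1}a_kt^k,
$$
so that $F=t+2t^2+t^2Y$. The key fact is that $C$ is a *convergent* power series in $t$ and $Y(t)$. Define
$$
G(t,v)=\int_0^v\frac{(x-1)e^x}{(1+tx)^2}\,dx .
$$
This is holomorphic near $(0,2)$, and $G(0,v)=(v-2)e^v+2$.

**Lemma 5.** As formal power series, $G(t,w(t))=2+Y(t)$.

*Proof.* From $t^2F'=(1-t)F-t$ we get $C'=C^2/(t-(1+t)C)$. Substituting $C=t/(1+tw)$ gives
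$$
t^2(w-1)w'=(1-t)w-2. \tag{3}
$$
We also have
$$
t^2G_t+(3t-1)G+2=-\frac{e^v\big((1-t)v-2\big)}{(1+tv)^2}. \tag{4}
$$
Indeed, both sides equal $2$ at $v=0$, and both have $v$-derivative
$$
\frac{(v-1)e^v\big(3t-1-t(1-t)v\big)}{(1+tv)^3}.
$$
By (3), (4) and the chain rule, $Z(t)=G(t,w(t))$ satisfies $t^2Z'=(1-3t)Z-2$. Its coefficients therefore satisfy $Z_0=2$ and $Z_k=(k+2)Z_{k-1}$. ∎

Since $G_v(0,2)=e^2\neq0$, the equation $G(t,W)=2+y$ has a unique holomorphic solution $W(t,y)$ near the origin with $W(0,0)=2$. Lemma 5 gives $w(t)=W(t,Y(t))$.

For any convergent power series $\Theta(t,y)$, write
$$
\Theta_j=\frac1{j!}\,\partial_y^j\Theta,\qquad f(t)=\Theta(t,Y(t))=\sum_nf_nt^n,\qquad f^{[j]}(t)=\Theta_j(t,Y(t)).
$$
We keep this notation throughout. Two choices of $\Theta$ matter.

**Simple permutations.** Take
$$
\Theta=t-\frac{2t^2}{1+t}-\frac{t}{1+tW(t,y)}.
$$
Then $f=S$ by (1). Since $W_y=(1+tW)^2e^{-W}/(W-1)$, induction gives, for $j\ge1$,
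$$
\Theta_j=(-1)^{j-1}t^2e^{-jW}R_j(t,W),\qquad f^{[j]}=(-1)^{j-1}e^{-2j}\,t^2B_j(t). \tag{5}
$$
The value of $\Theta_j/t^2$ at the origin is $[y^j]W(0,y)$. Lagrange inversion of $(W-2)e^W=y$ shows that this equals $(-j)^{j-1}e^{-2j}/j!$. Hence $c_{j,0}=j^{j-1}/j!\ne0$.

**Indecomposable permutations.** Take $\Theta=1-(1+t+2t^2+t^2y)^{-1}$. Then $f=I$ and, for $j\ge1$,
$$
f^{[j]}=(-1)^{j-1}\,t^{2j}\,(1+F)^{-j-1}. \tag{6}
$$

## 3. The finite formulas

Let $\Theta$ be any convergent power series. Choose $\varepsilon>0$ and $M\geq 1$ such that $\Theta$ is holomorphic and bounded by $M$ on a neighbourhood of the polydisc $|t|,|y|\le2\varepsilon$. Put $Y_L=\sum_{k=1}^La_kt^k$.

**Lemma 6.** There is $A_0\ge1$ such that, with $\rho_L=(A_0a_L)^{1/L}$,
$$
\big|[t^k]\,\Theta_j(t,Y_L(t))\big|\le M\varepsilon^{-j}\rho_L^{\,k}\qquad(j,k\ge0,\ L\ge1).
$$
In particular, $[t^k]f^{[j]}=O((k+2)!)$ for each fixed $j$.

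*Proof.* Cauchy's inequality gives $|\Theta_j|\le M\varepsilon^{-j}$ for $|t|,|y|\le\varepsilon$. By Cauchy's inequality on $|t|=1/\rho_L$, it suffices to arrange that
$$
1/\rho_L\le\varepsilon\qquad\text{and}\qquad \sum_{k=1}^L\beta_k\le\varepsilon,\quad\text{where }\beta_k=a_k\rho_L^{-k}.
$$

First take $A_0=\max(1,5/\varepsilon)$ and let $L$ be large, so that $\rho_L\sim L/e$. The ratio $\beta_{k+1}/\beta_k=(k+3)/\rho_L$ increases with $k$, and it is at least $4/3$ for $k\ge L/2$. Since $\beta_L=1/A_0$, the terms with $k\ge L/2$ sum to at most $4/A_0$, and $\beta_{\lceil L/2\rceil}$ is exponentially small.

By log-convexity, $\beta_k\le\max(\beta_2,\beta_{\lceil L/2\rceil})=O(L^{-2})$ for $2\le k<L/2$. Also $\beta_1=O(1/L)$. Both conditions therefore hold for all large $L$. Increasing $A_0$ preserves them and covers the finitely many remaining $L$.

The last assertion follows by taking $L=k$, because $Y\equiv Y_k \pmod{t^{k+1}}$. ∎

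**Lemma 7.** Fix $q\ge1$ and $r\ge0$. As $L\to\infty$,
$$
[t^{qL+r}]\,\Theta(t,Y_L(t))=a_L^{\,q}\big([t^r]f^{[q]}+O(1/L)\big).
$$

*Proof.* Put $n=qL+r$, $\delta=1/(8q)$, $L'=\lceil(1-\delta)L\rceil$ and $\lambda=a_L^{1/L}\sim L/e$. For large $L$,
$$
\rho_{L'}\le(1-\delta/2)\lambda,\qquad a_{L-d}\le a_L(2/L)^d\le\lambda^{L-d}\quad(0\le d\le\delta L). \tag{7}
$$
Taylor expansion about $Y_{L'}$ shows that the coefficient we want is
$$
\sum_{j\ge0}\ \sum_{L'<k_1,\dots,k_j\le L}a_{k_1}\cdots a_{k_j}\ [t^{\,n-k_1-\dots-k_j}]\,\Theta_j(t,Y_{L'}).
$$

*Terms with $j>q$.* These vanish for large $L$, because $(q+1)L'>n$.

*Terms with $j<q$.* Here $n-\sum k_l\ge L$. By Lemma 6 and (7), each term is $O(\lambda^n(1-\delta/2)^L)$. There are $O(L^{q-1})$ terms, and $\lambda^n=a_L^q\lambda^r$. Their total is $a_L^q$ times an exponentially small factor.

*Terms with $j=q$.* Put $d=\sum(L-k_l)$, so that $0\le d\le L/8$. The exponent of $t$ is $r+d\le L'$, so the coefficient equals $[t^{r+d}]f^{[q]}$. The single term with $d=0$ is the main term. By Lemma 6 and (7), the others contribute
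$$
O\Big(a_L^q\sum_{1\le d\le L/8}(d+1)^q\,(r+d+2)!\,(2/L)^d\Big).
$$
For large $L$ we have $(r+d+2)!\le(r+3)!\,(L/4)^{d-1}$ in this range. The sum is therefore $O(1/L)$. ∎

**Proof of Theorem 1.** Take the $\Theta$ with $f=S$, and put $L=N-2$. Taylor expansion about $Y$ gives the formal identity
$$
\Theta(t,Y_L)=\sum_{j\ge0}(-1)^jf^{[j]}\,(Y-Y_L)^j .
$$
Now $Y-Y_L=t^{-2}\sum_{m>N}m!\,t^m$. Using (5), we obtain
$$
S(t)=\Theta(t,Y_L)+\sum_{j\ge1}e^{-2j}\,t^{2-2j}B_j(t)\Big(\sum_{m>N}m!\,t^m\Big)^j.
$$
So for $n\ge4$ we have the exact formula
$$
s_n-T_N(n)=[t^n]\,\Theta(t,Y_L).
$$

Part (a) follows from Lemma 6, since $\rho_L=O(N)$.

In part (b), $n=qL+r+2$. Thus $q(N-1)>n-2$, so only $j<q$ occurs in $T_N(n)$. Apply Lemma 7 with $r+2$ in place of $r$, and use (5) and $a_L=N!$. Finally, Stirling's formula gives
$$
N!^{\,q}\asymp(qN)!\,q^{-qN}N^{(q-1)/2}\asymp n!\,q^{-n}n^{5(q-1)/2-r}.\qquad∎
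$$

**Proof of Corollary 2.** Apply Lemma 7 with $q=1$ and $r=0$ to the convergent series $e^2\Theta_1/t^2$. By (5),
$$
c_{1,k}\sim-2e^{-2}(k+2)!. \tag{8}
$$
Choose $k_0$ such that $c_{1,k}<0$ for all $k\ge k_0$. Let $E_K=s_n-e^{-2}\sum_{k\le K}c_{1,k}(n-k)!$ and $N=\lfloor n/2\rfloor+1$.

For $K<k_0$ and large $n$, (2) shows that $|E_K|$ is at least a constant multiple of $(n-k_0)!$, which is much larger than $N!^2$. For $K\ge k_0$, the sequence $E_K$ is increasing. It therefore suffices to locate its change of sign. Theorem 1(b) with $q=2$ evaluates $E_{n-N-1}$, and (8) then gives the neighbouring values:

- If $n=2N-2$, then $E_{N-3}\sim-e^{-4}N!^2$ and $E_{N-2}\sim e^{-4}N!^2$.
- If $n=2N-1$, then $E_{N-3}\sim-2e^{-4}N!\,(N+1)!$ and $E_{N-2}\sim5e^{-4}N!^2$.

The result follows. ∎

## 4. The exponential generating function

Again let $\Theta$ be any convergent power series. For $g=\sum g_nt^n$ write $\hat g(\zeta)=\sum g_n\zeta^n/n!$. Put $\Omega=\mathbb C\setminus[1,\infty)$.

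**Proposition 8.** The series $\hat f$ and all $\hat f^{[j]}$ extend holomorphically to $\Omega$. Let $J\ge1$ and $\omega=J+1-\mathrm i$. There is a function $H$, holomorphic in $|\xi|<J+1$, such that near $\xi=0$,
$$
\hat f(\xi)=H(\xi)+\sum_{j=1}^J(2\pi\mathrm i)^{j-1}\frac{d^{3j}}{d\xi^{3j}}\int_0^\omega\frac{\hat f^{[j]}(\zeta)}{j+\zeta-\xi}\,d\zeta . \tag{9}
$$

*Proof.* **Step 1: continuation to $\Omega$.** Write $\Theta=\sum\theta_{a,b}t^ay^b$, with $|\theta_{a,b}|\le M\varepsilon^{-a-b}$. Let
$$
\eta(\zeta)=\sum_{k\ge1}a_k\frac{\zeta^{k-1}}{(k-1)!}=\frac6{(1-\zeta)^4}.
$$
Let $*$ denote convolution along $[0,\zeta]$. The beta integral gives
$$
\hat f=\sum_{a,b\ge0}\theta_{a,b}\ \frac{\zeta^a}{a!}*\underbrace{\eta*\dots*\eta}_{b}. \tag{10}
$$
If $|\eta|\le Q$ on $[0,\zeta]$, with $Q\ge1$, then the convolution in (10) has modulus at most $(Q|\zeta|)^{a+b}/(a+b)!$. As $\Omega$ is star-shaped about $0$, the series (10) converges locally uniformly on $\Omega$. The sum of the moduli of its terms is at most $Me^{2Q|\zeta|/\varepsilon}$. The same argument applies to every $\Theta_j$.

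**Step 2: two Laplace transforms.** Put $\omega_-=\omega$ and $\omega_+=\bar\omega$. For $u>0$ let
$$
Y^\pm(u)=\int_0^{\omega_\pm\infty}e^{-u\zeta}\eta(\zeta)\,d\zeta .
$$
The function $\eta$ is bounded on both rays, so $Y^\pm(u)=O(1/u)$. The residue at $\zeta=1$ gives
$$
Y^+(u)-Y^-(u)=2\pi\mathrm i\,u^3e^{-u}. \tag{11}
$$
For large $u$, the bound in Step 1 lets us take the Laplace transform of (10) term by term. Cutting the ray at $\omega_\pm$ then gives, for each $j\ge0$,
$$
\Theta_j(1/u,Y^\pm(u))=u\int_0^{\omega_\pm}e^{-u\zeta}\hat f^{[j]}(\zeta)\,d\zeta+O(e^{-(J+1)u}). \tag{12}
$$

Let $\Gamma$ be the polygonal path from $\omega$ through $1/2$ to $\bar\omega$. By Cauchy's theorem, $\int_\Gamma=\int_0^{\omega_+}-\int_0^{\omega_-}$ for functions holomorphic in $\Omega$. Define
$$
\Delta(u)=\int_\Gamma e^{-u\zeta}\hat f(\zeta)\,d\zeta-\sum_{j=1}^J(2\pi\mathrm i)^ju^{3j}\int_0^\omega e^{-u(j+\zeta)}\hat f^{[j]}(\zeta)\,d\zeta .
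$$
This is continuous for $u\ge0$. Expand $\Theta(1/u,Y^+)$ about $Y^-$ by Taylor's formula of order $J$. By (11) and (12),
$$
\Delta(u)=O(u^{3J+2}e^{-(J+1)u})\qquad(u\to\infty).
$$

**Step 3: transforming back.** It follows that $\int_0^\infty e^{u\xi}\Delta(u)\,du$ is holomorphic for $\operatorname{Re}\xi<J+1$. For $|\xi|<1/2$, Fubini's theorem shows that it equals
$$
\int_\Gamma\frac{\hat f(\zeta)}{\zeta-\xi}\,d\zeta-\sum_{j=1}^J(2\pi\mathrm i)^j(3j)!\int_0^\omega\frac{\hat f^{[j]}(\zeta)}{(j+\zeta-\xi)^{3j+1}}\,d\zeta .
$$
Close $\Gamma$ by the counterclockwise arc of $|\zeta|=|\omega|$ from $\bar\omega$ to $\omega$. The resulting contour and its interior lie in $\Omega$. By Cauchy's formula, the first integral is $2\pi\mathrm i\,\hat f(\xi)$ plus a function holomorphic in $|\xi|<|\omega|$. This proves (9). ∎

Differentiating (9) $n$ times at $0$ gives, for $0<R<J+1$,
$$
f_n=\sum_{j=1}^J(2\pi\mathrm i)^{j-1}(n+3j)!\int_0^\omega\frac{\hat f^{[j]}(\zeta)\,d\zeta}{(j+\zeta)^{n+3j+1}}+O(n!\,R^{-n}). \tag{13}
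$$

**Proof of Theorem 3.** Insert (5) into (13). For the expansion of the $j$th summand, replace $b_j$ by a Taylor polynomial and use
$$
(n+3j)!\int_0^{\omega\infty}\frac{\zeta^{l}/l!}{(j+\zeta)^{n+3j+1}}\,d\zeta=\frac{(n+3j-l-1)!}{j^{\,n+3j-l}}.
$$
The part of the ray beyond $\omega$ contributes exponentially less. Since $|j+\zeta|\ge j+\operatorname{Re}\zeta$, the Taylor remainder contributes at most a constant times the corresponding integral along the positive real axis. ∎

## 5. No polynomial recurrences

We attach formal Dirichlet series to sequences, in a way that respects sums, products and shifts.

### A ring of expansions

Let $\Sigma$ be the strip $-\pi<\operatorname{Im}\xi<0$. For a formal Laurent series $\chi=\sum_{k\ge k_0}\chi_k\nu^{-k}$, let $\deg\chi$ be its largest exponent of $\nu$, and put
$$
\check\chi(\xi)=\sum_{k\ge1}\chi_k\frac{\xi^{k-1}}{(k-1)!},\qquad(\sigma\chi)(\nu)=\chi(\nu+1).
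$$
Let $\mathcal B$ consist of those $\chi$ for which $\check\chi$ converges in a disc about $0$ and extends holomorphically to the union of that disc and $\Sigma$. This union is star-shaped about $0$.

For $X>0$ and $\chi\in\mathcal B$ define
$$
\mathcal L_X\chi(n)=\sum_{k\le0}\chi_kn^{-k}+\int_0^{X-\mathrm i}e^{-n\xi}\check\chi(\xi)\,d\xi .
$$
By Watson's lemma, this sequence has the asymptotic expansion $\chi(n)$. Write $x_n\approx_Xx'_n$ if $x_n-x'_n=O(n^Ke^{-Xn})$ for some $K$.

**Lemma 9.** The set $\mathcal B$ is a ring that contains $\mathbb C[\nu]$ and is stable under $\sigma$. For $\chi,\psi\in\mathcal B$,
$$
\mathcal L_X(\sigma\chi)(n)=\mathcal L_X\chi(n+1),\qquad\mathcal L_X(\chi\psi)\approx_X\mathcal L_X\chi\cdot\mathcal L_X\psi .
$$

*Proof.* The shift acts on the polynomial part as usual and multiplies $\check\chi$ by $e^{-\xi}$. This proves the assertions about $\sigma$.

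Suppose that $\chi$ has no polynomial part. Then $\nu\chi$ has polynomial part $\check\chi(0)$ and transform $\check\chi'$. Integration by parts gives $\mathcal L_X(\nu\chi)\approx_Xn\,\mathcal L_X\chi$. By induction and linearity, this handles multiplication by polynomials.

Suppose that neither $\chi$ nor $\psi$ has a polynomial part. The transform of $\chi\psi$ is $\check\chi*\check\psi$, which is holomorphic on their common star-shaped domain. Parametrize the two integrals by $x(X-\mathrm i)$ and $x'(X-\mathrm i)$. Then $\mathcal L_X\chi\cdot\mathcal L_X\psi$ is an integral over the unit square, and $\mathcal L_X(\chi\psi)$ is the same integral over the triangle $x+x'\le1$. The difference is $O(e^{-Xn})$. ∎

Consider formal Dirichlet series $\Phi=\sum_{m\ge1}\varphi_m\,m^{-\nu}$ with $\varphi_m\in\mathcal B$. They form a ring under Dirichlet multiplication, with the shift
$$
\sigma\Phi=\sum_m m^{-1}(\sigma\varphi_m)\,m^{-\nu}.
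$$
Say that $\Phi$ *represents* a sequence $(x_n)$ if, for every $X>0$,
$$
x_n\approx_X\sum_{m\le e^X}m^{-n}\,\mathcal L_X\varphi_m(n).
$$
By Lemma 9, representation respects linear combinations, products, shifts and multiplication by $n$.

Suppose that $\Phi\neq0$ represents $(x_n)$. Let $\varphi_m=\gamma\nu^\alpha+\cdots$ be its first nonzero coefficient. Choosing $e^X>m$ gives
$$
x_n\sim\gamma\,n^\alpha m^{-n}. \tag{14}
$$

**Lemma 10.** The sequences $s_n/n!$ and $i_n/n!$ are represented by series $\Phi=\sum\varphi_jj^{-\nu}$ and $\Psi=\sum\psi_jj^{-\nu}$ respectively. All their coefficients are nonzero, and
$$
\deg\varphi_j=3j-3,\qquad\deg\psi_j=j-1 .
$$

*Proof.* Given $X>0$, use (13) with $J=\lfloor e^X\rfloor$ and $R=e^X$. In the $j$th integral substitute $\zeta=j(e^\xi-1)$. After division by $n!$, the $j$th summand becomes
$$
(2\pi\mathrm i)^{j-1}j^{-n-3j}(n+1)\cdots(n+3j)\int_0^{\xi_j}e^{-n\xi}\,g_j(\xi)\,d\xi ,
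$$
where
$$
g_j(\xi)=e^{-3j\xi}\hat f^{[j]}\big(j(e^\xi-1)\big),\qquad\xi_j=\log(1+\omega/j)\in\Sigma .
$$

The substitution maps $\Sigma$ to the lower half-plane. So $g_j$ is holomorphic on $\Sigma$ and near $0$, and it does not depend on $X$. On the segment from $\xi_j$ to $X-\mathrm i$ we have $\operatorname{Re}\xi\ge X-\log j$. Moving the endpoint to $X-\mathrm i$ therefore changes the summand by $O(n^{3j}e^{-Xn})$. This gives the representation.

If $f^{[j]}$ has order $k$ at $0$, then so does $g_j$, and the coefficient of $j^{-\nu}$ has degree $3j-k-1$. By (5) and (6), $k=2$ for $S$ and $k=2j$ for $I$. ∎

### Algebraic independence

**Lemma 11.** The series $\sigma^l\Phi$ and $\sigma^l\Psi$, for $l\ge0$, are algebraically independent over $\mathbb C[\nu]$.

*Proof.* Suppose that a nonzero polynomial $Q\in\mathbb C[\nu][U_0,\dots,U_r,V_0,\dots,V_r]$ vanishes at $U_l=\sigma^l\Phi$, $V_l=\sigma^l\Psi$. Choose $Q$ of least total degree in the $U_l$ and $V_l$. This degree is positive. By minimality, the partial derivatives $\partial Q/\partial U_l$ and $\partial Q/\partial V_l$ do not all vanish at this point.

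Let $m$ be the least index for which one of these evaluated derivatives has a nonzero coefficient of $m^{-\nu}$. Denote their coefficients of $m^{-\nu}$ by $\lambda_l$ and $\mu_l$ respectively.

Let $p>m$ be prime, and extract the coefficient of $(mp)^{-\nu}$ from the relation $Q=0$. In every factorization of $mp$, exactly one factor is divisible by $p$. That factor is $dp$ for some $d\mid m$. Summing over the other factors gives the coefficient of $(m/d)^{-\nu}$ in the corresponding partial derivative. By the choice of $m$, only $d=1$ contributes. Hence
$$
\sum_{l=0}^rp^{-l}\lambda_l\,\sigma^l\varphi_p+\sum_{l=0}^rp^{-l}\mu_l\,\sigma^l\psi_p=0. \tag{15}
$$

Suppose that some $\lambda_l\ne0$, and let $D=\max_l\deg\lambda_l$. The shift preserves leading terms. So the coefficient of $\nu^{D+3p-3}$ in the first sum is the leading coefficient of $\varphi_p$ times $\sum_lp^{-l}[\nu^D]\lambda_l$. The latter is a fixed nonzero polynomial evaluated at $1/p$. For all large $p$, the first sum therefore has degree exactly $D+3p-3$.

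In the same way, if some $\mu_l\ne0$, then for all large $p$ the second sum has degree exactly $D'+p-1$, where $D'=\max_l\deg\mu_l$.

Thus, for large $p$, either exactly one of the two sums in (15) is nonzero, or both are nonzero and have different degrees. Both cases contradict (15). ∎

**Proof of Theorem 4(a).** Put $U_l=s_{n+l}/(n+l)!$ and $V_l=i_{n+l}/(n+l)!$. Substitute $s_{n+l}=n!\,(n+1)\cdots(n+l)\,U_l$ into $P$, and similarly for $i_{n+l}$. This substitution is injective on polynomials. The expression in the theorem becomes
$$
\sum_{k=0}^dn!^{\,k}\,P_k(n,U_0,\dots,U_r,V_0,\dots,V_r),\qquad P_d\ne0 .
$$
By Lemmas 9–11, the sequence $P_d(n,U_0,\dots,V_r)$ is represented by a nonzero Dirichlet series, so it satisfies (14). The other $P_k$ have polynomially bounded values. The term $k=d$ therefore dominates. ∎

## 6. Differential transcendence

Theorem 4(b) follows from (5), (6) and the next proposition. Omitting the terms of $\sum s_nx^n/n!$ with $n<4$ does not affect the conclusion.

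**Proposition 12.** Let $\Theta$ be a convergent power series such that $f^{[j]}\neq0$ for all $j\ge1$. Then $\hat f$ is differentially transcendental over $\mathbb C(\xi)$.

*Proof.* For $j\ge0$ put
$$
h_j(\xi)=(2\pi\mathrm i)^j\,j!\ \big(\hat f^{[j]}\big)^{(3j)}(\xi-j).
$$
Then $h_0=\hat f$, and $h_j$ is holomorphic on $\mathbb C\setminus[j+1,\infty)\supseteq\Omega$.

**Step 1: the $h_j$ are linearly independent over $\mathbb C$.** Apply (13) with $J=1$ to $\Theta_j$, and expand the integral as in the proof of Theorem 3. Since $f^{[j+1]}\ne0$, the Taylor coefficients of $\hat f^{[j]}$ are asymptotic to $\gamma n^\alpha$ for some $\gamma\ne0$ and some $\alpha$. So $\hat f^{[j]}$ and its derivatives have radius of convergence exactly $1$. Hence $h_j$ does not extend holomorphically to $\mathbb C\setminus[j+2,\infty)$. Every $h_k$ with $k>j$ does, which proves independence.

**Step 2: monodromy.** Use (9) with $J=m\ge1$. Its right side is holomorphic in the disc $|\xi|<m+1$, apart from the parallel segments $[j,j+\omega]$ for $1\le j\le m$. These segments cut the lower half-disc into $m+1$ pieces. The first piece borders $(-m-1,1)$ and the last borders $(m,m+1)$.

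The right side of (9) equals $h_0$ on the upper half-disc and on the first piece. By the jump formula for Cauchy integrals, crossing the $j$th segment into the next piece adds $h_j/j!$. So analytic continuation of $h_0$ from the upper to the lower half-plane through $(m,m+1)$ gives $\sum_{j=0}^mh_j/j!$.

For $l<m$, apply this to $\Theta_l$ with $m-l$ in place of $m$, and use $(\Theta_l)_j=\binom{l+j}j\Theta_{l+j}$. After translating and differentiating, we find that continuation through $(m,m+1)$ sends
$$
h_l\longmapsto\sum_{j=0}^{m-l}\frac{h_{l+j}}{j!}.
$$
For $l\ge m$ it fixes $h_l$. Thus it acts as $\exp D_m$, where the nilpotent operator $D_m$ is defined by
$$
D_mh_l=h_{l+1}\quad(l<m),\qquad D_mh_l=0\quad(l\ge m).
$$
We also put $D_0=0$.

**Step 3: a differential equation would have too many solutions.** Suppose that $P(\xi,h_0,h_0',\dots,h_0^{(r)})=0$ for a polynomial $P$. Let $\mathcal V$ be the span of $h_0,\dots,h_{r+1}$. Let $\mathcal Z\subseteq\mathcal V$ be the set of solutions of this equation in $\mathcal V$. It is an algebraic subset of $\mathcal V$ containing $h_0$.

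Analytic continuation preserves the equation, and $\Omega$ is connected. So $\exp D_m$ maps $\mathcal Z$ into itself for $m\le r+1$. For $g\in\mathcal Z$, the polynomial curve $\tau\mapsto\exp(\tau D_m)g$ lies in $\mathcal Z$ at every positive integer $\tau$, and hence for every complex $\tau$.

Since $\mathcal Z$ is closed, the Lie product formula shows that $\exp(\tau(D_m-D_{m-1}))$ also preserves $\mathcal Z$. The operator $D_m-D_{m-1}$ sends $h_{m-1}$ to $h_m$ and kills the other basis vectors. Applying these maps to $h_0$ for $m=1,\dots,r+1$ in turn gives
$$
h_0+\tau_1h_1+\tau_1\tau_2h_2+\dots+\tau_1\cdots\tau_{r+1}h_{r+1}\in\mathcal Z
$$
for all complex $\tau_1,\dots,\tau_{r+1}$. Taking the closure, we see that $\mathcal Z$ contains $h_0+\operatorname{span}(h_1,\dots,h_{r+1})$.

By Step 1, the Wronskian of $h_1,\dots,h_{r+1}$ is nonzero on a nonempty open set. At each point $\xi$ of that set, the vectors $(g(\xi),\dots,g^{(r)}(\xi))$ with $g\in\mathcal Z$ fill $\mathbb C^{r+1}$. Therefore $P=0$. ∎
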